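\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,bbm}
\usepackage[shortlabels]{enumitem}
\setenumerate{label={\normalfont(\alph*)},topsep=4pt,itemsep=0pt}
\usepackage{a4}
\usepackage{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\bONE}{\mathbbm{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vn}[1]{\lVert #1 \rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}

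\title{The exponential resolvent of a Markov process\\ via a fixed point argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the equation $f-\lambda Hf=h$, where $Hf=e^{-f}Ae^f$ is defined through the exponential martingales of a well-posed martingale problem. Kraaij proved that the value $R(\lambda)h$ of a control problem with a discounted relative entropy cost is a viscosity solution.

We give a short proof of this theorem by showing more: $R(\lambda)$ is the inverse of $\bONE-\lambda H$ on all of $C_b(E)$. The equation is solved by one application of Banach's fixed point theorem, and the control problem enters only through a verification argument.

We also recover the approximation of the semigroup by the resolvent, and answer a question of Kraaij on sub- and supermartingales.
\end{abstract}

\section{Introduction}

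Consider a Markov process $X$ on a Polish space $E$, whose laws $\PR_x$ are determined by a well-posed martingale problem for an operator $A$ and depend continuously on the starting point $x$. Its Hamiltonian $H$ consists of the pairs $(f,g)\in C_b(E)\times C_b(E)$ for which
\begin{equation}\label{eqn:Z}
Z_{f,g}(t):=\exp\left\{f(X(t))-f(X(0))-\int_0^t g(X(s))\,\dd s\right\}
\end{equation}
is a martingale. It extends $f\mapsto e^{-f}Ae^f$, and it is formally the generator of the semigroup $V(t)h(x)=\log\bE_x[e^{h(X(t))}]$. To use this relation in stochastic control or in large deviations, see \cite{Fl78,FS06,FK06}, one has to solve the Hamilton-Jacobi equation
\begin{equation}\label{eqn:HJ}
f-\lambda Hf=h,\qquad h\in C_b(E),\ \lambda>0.
\end{equation}

Feng and Kurtz \cite[Chapter 5]{FK06} did so for bounded $A$ by a fixed point argument. They treated general processes by approximating them with jump processes.

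Kraaij \cite{Kr20} worked with the process itself and introduced the operator
\begin{equation}\label{eqn:R}
R(\lambda)h(x):=\sup_{\bQ}\int_0^\infty\Big(\bE_\bQ[h(X(t))]-S_t(\bQ\,|\,\PR_x)\Big)\,\tau_\lambda(\dd t).
\end{equation}
Here $\bQ$ runs over the laws on path space, $S_t$ is the relative entropy up to time $t$, and $\tau_\lambda$ is the exponential distribution with mean $\lambda$. The main theorem, \cite[Theorem 3.4]{Kr20}, states that $R(\lambda)h$ is a viscosity solution of \eqref{eqn:HJ}.

The proof in \cite{Kr20} studies the supremum in \eqref{eqn:R} directly. Continuity of $R(\lambda)h$ comes from coercivity and Gamma convergence of the discounted entropy. Optimizers are then selected measurably, concatenated and decomposed, which gives the pseudo-resolvent identity. Together with the fact that $R(\lambda)$ is a left inverse of $\bONE-\lambda H$, this allows an appeal to an abstract result of \cite{Kr19} on pseudo-resolvents and viscosity solutions.

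\smallskip

The aim of this paper is to obtain the theorem, under the same hypotheses, by starting from the equation instead. There are three steps.
\begin{enumerate}
\item Equation \eqref{eqn:HJ} has a classical solution $u$: a continuous function with $(u,\lambda^{-1}(u-h))\in H$. It is the fixed point of an explicit contraction built from the \emph{linear} resolvent of $X$.
\item A classical solution equals $R(\lambda)h$, by Jensen's inequality.
\item A classical solution is a viscosity solution, by optional sampling.
\end{enumerate}
Step (a) is the new one. Step (b) is the left inverse property \cite[Proposition 6.2]{Kr20}. It is the only part of the original proof that we keep, and we include its short proof. Continuity of $R(\lambda)h$ and the pseudo-resolvent identity become immediate consequences of (a) and (b). No compactness argument, optimal measure or chain rule for entropy is needed.

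\smallskip

Several of the ideas have earlier sources. The substitution $w=e^u$ is the logarithmic transformation of Fleming \cite{Fl78}. Adding a multiple of the unknown to make a non-linearity increasing is the usual device of monotone iteration, see Sattinger \cite{Sa72}. In robust control, problems with a discounted entropy penalty have been identified with backward stochastic differential equations by Skiadas \cite{Sk03}, by Bordigoni, Matoussi and Schweizer \cite{BMS07}, and on an infinite horizon by Hu and Schweizer \cite{HS11}. Related semilinear equations for diffusions were studied by Duffie and Lions \cite{DL92}. Steps (a) and (b) can be read as a stationary Markovian counterpart of these results, although we use none of them. Step (c) is an exit time argument of the kind that is standard in dynamic programming \cite{FS06}.

In \cite{Kr20} the resolvent is afterwards applied to reprove the large deviation theorem of \cite{FK06}. We do not revisit that application.

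\smallskip

Section \ref{section:preliminaries} fixes notation and Section \ref{section:results} states the results. The whole proof of the main theorem is in Section \ref{section:proof}. Section \ref{section:semigroup}, which is not needed for that theorem, shows that the iterates of the resolvent converge to $V(t)$.

\section{Preliminaries}\label{section:preliminaries}

Throughout, $E$ is Polish and $C_b(E)$ carries the supremum norm $\vn{\cdot}$. A sequence in $C_b(E)$ converges for the \emph{strict topology} if and only if it is bounded and converges uniformly on compact sets.

We write $\cP$ for the set of probability measures on the Skorokhod space $D_E(\bR^+)$, $X$ for the coordinate process, and $\cF_t:=\sigma(X(s)\,|\,s\le t)$. We use two basic facts on this space, see \cite[Sections 3.5 and 3.6]{EK86}. A path has at most countably many discontinuities, and
\begin{equation}\label{eqn:skorokhod}
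\gamma_n\to\gamma,\quad t_n\to t,\quad \gamma\text{ continuous at }t\qquad\Longrightarrow\qquad\gamma_n(t_n)\to\gamma(t).
\end{equation}

Let $\bQ,\PR\in\cP$. If $\bQ$ has density $\rho$ with respect to $\PR$ on $\cF_t$, the \emph{relative entropy} up to time $t$ is $S_t(\bQ\,|\,\PR):=\bE_\bQ[\log\rho]$. If there is no density, it is $\infty$. It is non-negative and non-decreasing in $t$. For bounded $\cF_t$-measurable $F$, Jensen's inequality applied to $\bE_\bQ[\log(e^F/\rho)]$ gives
\begin{equation}\label{eqn:jensen}
\bE_\bQ[F]-S_t(\bQ\,|\,\PR)\le\log\bE_\PR[e^F].
\end{equation}

For $\lambda>0$ let $\tau_\lambda(\dd t):=\lambda^{-1}e^{-t/\lambda}\,\dd t$ on $\bR^+$. By Fubini's theorem, bounded measurable functions $z$ satisfy
\begin{equation}\label{eqn:fubini}
\int_0^\infty\int_0^t z(s)\,\dd s\,\tau_\lambda(\dd t)=\lambda\int_0^\infty z(t)\,\tau_\lambda(\dd t).
\end{equation}

\subsection{The martingale problem}

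Let $A\subseteq C_b(E)\times C_b(E)$. A law in $\cP$ solves the \emph{martingale problem} for $A$ if it makes $f(X(t))-\int_0^t g(X(s))\,\dd s$ an $\cF_t$-martingale for each $(f,g)\in A$. The problem is \emph{well-posed} if each initial distribution admits exactly one solution. In that case $\PR_x$ denotes the solution started at $x$, and $\bE_x$ its expectation.

If the problem is well-posed and $x\mapsto\PR_x$ is measurable, then the Markov property holds, cf.\ \cite[Theorem 4.4.2]{EK86}: for bounded measurable $\phi$,
\begin{equation}\label{eqn:markov}
\bE_x[\phi(X(t+s))\,|\,\cF_t]=\bE_{X(t)}[\phi(X(s))].
\end{equation}
Indeed, let $C\in\cF_t$ have positive probability. The law of $X(t+\cdot)$ under $\PR_x(\cdot\,|\,C)$ and the mixture $\bE_x[\PR_{X(t)}(\cdot)\,|\,C]$ are solutions with the same initial distribution, so they coincide.

\subsection{Viscosity solutions of Hamilton-Jacobi equations}

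\begin{definition}
Let $B\subseteq C_b(E)\times C_b(E)$, $h\in C_b(E)$ and $\lambda>0$. For the equation $f-\lambda Bf=h$, a bounded function $u:E\to\bR$ is called
\begin{itemize}
\item a \emph{viscosity subsolution} if it is upper semi-continuous and each $(f,g)\in B$ admits points $x_n\in E$ with
\[
(u-f)(x_n)\to\sup_E\,(u-f),\qquad\limsup_n\,(u-\lambda g-h)(x_n)\le0;
\]
\item a \emph{viscosity supersolution} if it is lower semi-continuous and each $(f,g)\in B$ admits points $x_n\in E$ with
\[
(u-f)(x_n)\to\inf_E\,(u-f),\qquad\liminf_n\,(u-\lambda g-h)(x_n)\ge0;
\]
\item a \emph{viscosity solution} if it is both;
\item a \emph{classical solution} if $(u,\lambda^{-1}(u-h))\in B$.
\end{itemize}
\end{definition}

The viscosity notions are those of \cite[Section 2.2]{Kr20}. We have restored the factor $\lambda$ in front of $g$, which is missing from the displays in the arXiv version.

\section{The non-linear resolvent of a Markov process}\label{section:results}

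Our only hypothesis is \cite[Condition 3.1]{Kr20}.

\begin{condition}\label{condition:main}
The martingale problem for $A\subseteq C_b(E)\times C_b(E)$ is well-posed, and $x\mapsto\PR_x$ is weakly continuous from $E$ to $\cP$.
\end{condition}

\begin{definition}
\begin{enumerate}
\item $H$ is the set of all $(f,g)\in C_b(E)\times C_b(E)$ for which the process $Z_{f,g}$ of \eqref{eqn:Z} is an $\cF_t$-martingale under every $\PR_x$. Asking for a supermartingale instead defines $H_\dagger$, and asking for a submartingale defines $H_\ddagger$. Thus $H=H_\dagger\cap H_\ddagger$.
\item For $\lambda>0$ and $h\in C_b(E)$, the function $R(\lambda)h$ is given by \eqref{eqn:R}, with the supremum over all $\bQ\in\cP$. We put $R(0)h:=h$.
\item For $t\ge0$ and $h\in C_b(E)$, we put $V(t)h(x):=\log\bE_x[e^{h(X(t))}]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{theorem:main}
Assume Condition \ref{condition:main}, and let $h\in C_b(E)$ and $\lambda>0$. Then $R(\lambda)h$ solves $f-\lambda Hf=h$ in the viscosity sense.

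More generally, it is a viscosity subsolution of $f-\lambda H_\dagger f=h$ and a viscosity supersolution of $f-\lambda H_\ddagger f=h$.
\end{theorem}

The first assertion is \cite[Theorem 3.4]{Kr20}. The second answers \cite[Question 3.8]{Kr20} affirmatively. Two propositions accompany the theorem. The first strengthens the continuity statement \cite[Proposition 3.5]{Kr20}, and the second is \cite[Proposition 3.6]{Kr20}.

\begin{proposition}\label{proposition:classical}
In the setting of Theorem \ref{theorem:main}, the function $R(\lambda)h$ belongs to $C_b(E)$ and is the unique classical solution of $f-\lambda Hf=h$.
\end{proposition}

\begin{proposition}\label{proposition:semigroup}
Assume Condition \ref{condition:main}, and let $h\in C_b(E)$ and $t\ge0$. Then $R(t/m)^mh\to V(t)h$ for the strict topology as $m\to\infty$.
\end{proposition}

Proposition \ref{proposition:classical} does not assert differentiability, nor that $e^{R(\lambda)h}\in\cD(A)$. The domain of $H$ is defined by a martingale property, and is in general larger than $\{f\,|\,e^f\in\cD(A)\}$.

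\subsection{Strategy of the proof and discussion on extensions}

Formally, $u-\lambda e^{-u}Ae^u=h$ says that $Ae^u=\lambda^{-1}(u-h)e^u$. This equation is semilinear in $e^u$. For any $c>0$ it can be rewritten as
\begin{equation}\label{eqn:formal}
e^u=\Big(\bONE-\frac{\lambda}{c}A\Big)^{-1}\Big[e^u\Big(1+\frac{h-u}{c}\Big)\Big].
\end{equation}
The unbounded operator now appears only through its resolvent, which is a Markov kernel. On the logarithmic scale, a Markov kernel does not increase uniform distances. On the same scale, and for large $c$, the expression in square brackets moves $u$ a fraction of the way towards $h$, which is a strict contraction. Hence \eqref{eqn:formal} has a solution. Lemma \ref{lemma:existence} makes this precise.

\begin{remark}
The pseudo-resolvent identity \cite[Proposition 6.4]{Kr20} follows at once. If $u=R(\beta)h$, then $(u,\beta^{-1}(u-h))\in H$. So for each $\alpha>0$, $u$ is the classical solution of $f-\alpha Hf=u-\alpha\beta^{-1}(u-h)$, that is,
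\[
R(\beta)h=R(\alpha)\Big(R(\beta)h-\alpha\,\frac{R(\beta)h-h}{\beta}\Big).
\]
\end{remark}

\begin{remark}
If $x\mapsto\PR_x$ is only measurable, Proposition \ref{proposition:classical} and its proof remain valid with $C_b(E)$ replaced by the bounded Borel functions, also in the definition of $H$.
\end{remark}

\section{Proof of the main theorem}\label{section:proof}

From now on Condition \ref{condition:main} is in force.

\subsection{\texorpdfstring{$\bONE-\lambda H$}{1 - lambda H} is surjective}

For $\varepsilon>0$ and $\phi\in C_b(E)$, define the linear resolvent
\[
U_\varepsilon\phi(x):=\bE_x\left[\int_0^\infty\phi(X(s))\,\tau_\varepsilon(\dd s)\right].
\]
By \eqref{eqn:skorokhod} and dominated convergence, the inner integral is a bounded continuous function of the path. As $x\mapsto\PR_x$ is weakly continuous, $U_\varepsilon$ maps $C_b(E)$ into itself.

\begin{lemma}\label{lemma:existence}
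For $h\in C_b(E)$ and $\lambda>0$ there is a pair $(u,g)\in H$ with $u-\lambda g=h$ and $\vn{u}\le\vn{h}$.
\end{lemma}

\begin{proof}
Put $c:=1+2\vn{h}$, $\varepsilon:=\lambda/c$ and $B:=\{v\in C_b(E)\,|\,\vn{v}\le\vn{h}\}$.

\smallskip

\emph{The fixed point.} For $a,z\in[-\vn{h},\vn{h}]$ let
\[
\psi_a(z):=z+\log\Big(1+\frac{a-z}{c}\Big).
\]
Since $1\le c+a-z\le2c$, this is well defined and
\[
0\le\psi_a'(z)=1-\frac{1}{c+a-z}\le1-\frac1{2c}.
\]
As $\psi_a(a)=a$, the number $\psi_a(z)$ lies between $a$ and $z$. Hence $\Psi v(x):=\psi_{h(x)}(v(x))$ defines a strict contraction $\Psi:B\to B$.

The map $v\mapsto\log U_\varepsilon e^v$ preserves order, commutes with the addition of constants and fixes $0$. It is therefore $1$-Lipschitz and maps $B$ into $B$. By Banach's fixed point theorem there is a $u\in B$ with $u=\log U_\varepsilon e^{\Psi u}$. Setting $g:=\lambda^{-1}(u-h)$, this reads
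\begin{equation}\label{eqn:fixed_point}
e^u=U_\varepsilon\phi,\qquad\text{where }\phi:=(1-\varepsilon g)e^u.
\end{equation}

\emph{The martingale property.} It remains to show that $(u,g)\in H$. This is a product rule, as in \cite[Lemma 4.3.2]{EK86}, and we check it directly. Fix $x\in E$ and put
\[
Y(t):=\int_0^\infty\phi(X(t+s))\,\tau_\varepsilon(\dd s),\qquad G(t):=\exp\left\{-\int_0^tg(X(s))\,\dd s\right\}.
\]
By \eqref{eqn:markov} and \eqref{eqn:fixed_point},
\begin{equation}\label{eqn:projection}
\bE_x[Y(t)\,|\,\cF_t]=U_\varepsilon\phi(X(t))=e^{u(X(t))}.
\end{equation}
Along every path, $Y(t)=\varepsilon^{-1}e^{t/\varepsilon}\int_t^\infty e^{-s/\varepsilon}\phi(X(s))\,\dd s$ is absolutely continuous, with $\varepsilon Y'=Y-\phi(X)$ almost everywhere. Thus, for $s\le t$,
\[
G(t)Y(t)-G(s)Y(s)=\frac1\varepsilon\int_s^tG(r)\big(1-\varepsilon g(X(r))\big)\big(Y(r)-e^{u(X(r))}\big)\,\dd r.
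\]
The integrand is bounded, and by \eqref{eqn:projection} its conditional expectation given $\cF_r$ vanishes. Conditioning on $\cF_s$, and using \eqref{eqn:projection} on the left as well, we get
\[
\bE_x\big[G(t)e^{u(X(t))}\,\big|\,\cF_s\big]=G(s)e^{u(X(s))}.
\]
So $Z_{u,g}$ is a $\PR_x$-martingale.
\end{proof}

\subsection{\texorpdfstring{$R(\lambda)$}{R(lambda)} is a left inverse of \texorpdfstring{$\bONE-\lambda H$}{1 - lambda H}}

The argument is that of \cite[Proposition 6.2]{Kr20}, except that we tilt the measure only up to a finite time.

\begin{lemma}\label{lemma:verification}
If $(f,g)\in H$ and $\lambda>0$, then $R(\lambda)(f-\lambda g)=f$.
\end{lemma}

\begin{proof}
Fix $x\in E$ and put $L(t):=f(X(t))-f(x)-\int_0^tg(X(s))\,\dd s$, so that $e^{L}$ is a $\PR_x$-martingale with mean one. By \eqref{eqn:fubini},
\[
R(\lambda)(f-\lambda g)(x)=f(x)+\sup_{\bQ\in\cP}\int_0^\infty\Big(\bE_\bQ[L(t)]-S_t(\bQ\,|\,\PR_x)\Big)\,\tau_\lambda(\dd t).
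\]
By \eqref{eqn:jensen} the integrand is at most $0$.

Conversely, let $T>0$ and take $\dd\bQ=e^{L(T)}\dd\PR_x$. Its density on $\cF_t$ is $e^{L(t\wedge T)}$, so the integrand equals $\bE_\bQ[L(t)-L(t\wedge T)]$. This is $0$ for $t\le T$, and at least $-2\vn{f}-(t-T)\vn{g}$ for $t>T$. The integral is therefore at least $-(2\vn{f}+\lambda\vn{g})e^{-T/\lambda}$. Letting $T\to\infty$ shows that the supremum is $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:classical}]
Lemma \ref{lemma:existence} provides a classical solution in $C_b(E)$. By Lemma \ref{lemma:verification}, every classical solution equals $R(\lambda)h$.
\end{proof}

\subsection{Classical solutions are viscosity solutions}

The last ingredient is a maximum principle.

\begin{lemma}\label{lemma:maximum}
Let $(f_1,g_1)\in H_\ddagger$, $(f_2,g_2)\in H_\dagger$ and $\delta>0$. Then some $y\in E$ satisfies
\[
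(f_1-f_2)(y)\ge\sup_E\,(f_1-f_2)-\delta\qquad\text{and}\qquad(g_1-g_2)(y)\le\delta.
\]
\end{lemma}

\begin{proof}
Write $f:=f_1-f_2$, $g:=g_1-g_2$ and $M:=\sup f$. Suppose that the claim fails, so that $g>\delta$ on $\{f\ge M-\delta\}$. Let
\[
\sigma:=1\wedge\inf\{t\ge0\,|\,f(X(t))<M-\delta\}.
\]
Then $g(X(s))>\delta$ for $s<\sigma$. If $\sigma<1$, right-continuity gives $f(X(\sigma))\le M-\delta$. If $\sigma=1$, then $\int_0^\sigma g(X(s))\,\dd s\ge\delta$. In both cases
\begin{equation}\label{eqn:pathwise}
f(X(\sigma))-\int_0^\sigma g(X(s))\,\dd s\le M-\delta.
\end{equation}
As $\{f<M-\delta\}$ is open, we have $\{\sigma<t\}\in\cF_t$. Optional sampling thus applies at the finitely valued stopping times $(\lfloor n\sigma\rfloor+1)/n$, and by right-continuity and bounded convergence also at $\sigma$. With \eqref{eqn:pathwise} we obtain, for every $x\in E$,
\[
1\le\bE_x[Z_{f_1,g_1}(\sigma)]\le e^{M-\delta-f(x)}\,\bE_x[Z_{f_2,g_2}(\sigma)]\le e^{M-\delta-f(x)}.
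\]
Hence $f\le M-\delta$ on $E$, contradicting the definition of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $u:=R(\lambda)h$ and $g_0:=\lambda^{-1}(u-h)$. By Proposition \ref{proposition:classical}, $u$ is bounded and continuous, and $(u,g_0)\in H_\dagger\cap H_\ddagger$. Note that $u-\lambda g-h=\lambda(g_0-g)$ for any function $g$.

Let $(f,g)\in H_\dagger$. Lemma \ref{lemma:maximum}, applied to $(u,g_0)$ and $(f,g)$, yields points $x_n$ with
\[
(u-f)(x_n)\ge\sup_E\,(u-f)-\frac1n,\qquad(u-\lambda g-h)(x_n)\le\frac\lambda n.
\]
Let $(f,g)\in H_\ddagger$. The same lemma, applied to $(f,g)$ and $(u,g_0)$, yields points $x_n$ with
\[
(u-f)(x_n)\le\inf_E\,(u-f)+\frac1n,\qquad(u-\lambda g-h)(x_n)\ge-\frac\lambda n.
\]
So $u$ is a subsolution for $H_\dagger$ and a supersolution for $H_\ddagger$. Both operators contain $H$, so $u$ is a viscosity solution for $H$.
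\end{proof}

\section{The semigroup generated by the resolvent}\label{section:semigroup}

We turn to Proposition \ref{proposition:semigroup}. As in \cite[Section 6.3]{Kr20}, we bound $R(\lambda)^mh$ from both sides by integrals against the convolution power $\tau_\lambda^{*m}$, and conclude by the law of large numbers. Proposition \ref{proposition:classical} takes the place of the concatenation and decomposition of measures. For the use of approximate resolvents and Doob transforms in the study of $V(t)$, see also \cite{Kr18}.

Fix $h\in C_b(E)$ and $t>0$, the case $t=0$ being trivial. Put
\[
\omega(s,x):=\bE_x\big[\,|h(X(s))-h(X(t))|\,\big].
\]

\begin{lemma}\label{lemma:error}
For $\lambda>0$, $m\ge1$ and $x\in E$,
\[
\big|R(\lambda)^mh(x)-V(t)h(x)\big|\le e^{2\vn{h}}\int_0^\infty\omega(s,x)\,\tau_\lambda^{*m}(\dd s).
\]
\end{lemma}

\begin{proof}
Write $u_k:=R(\lambda)^kh$.

\emph{Upper bound.} By \eqref{eqn:jensen} and the concavity of the logarithm, $u_k\le\log U_\lambda e^{u_{k-1}}$. Iterating and using \eqref{eqn:markov},
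\[
e^{u_m(x)}\le\int_0^\infty\bE_x[e^{h(X(s))}]\,\tau_\lambda^{*m}(\dd s)\le e^{V(t)h(x)}+e^{\vn{h}}\int_0^\infty\omega(s,x)\,\tau_\lambda^{*m}(\dd s).
\]
Now divide by $e^{V(t)h(x)}\ge e^{-\vn{h}}$ and use $\log(1+z)\le z$.

\emph{Lower bound.} Let $\dd\bQ=e^{h(X(t))-V(t)h(x)}\,\dd\PR_x$. Its density $N(s)$ on $\cF_s$ lies between $e^{-2\vn{h}}$ and $e^{2\vn{h}}$. Define the bounded measurable functions
\[
a_k(s):=\bE_\bQ[u_k(X(s))]-S_s(\bQ\,|\,\PR_x).
\]
For $(f,g)\in H$ the process $Z_{f,g}/N$ is a $\bQ$-martingale, so the $\bQ$-expectation of its logarithm is non-increasing in time. By Proposition \ref{proposition:classical} we may take $(f,g)=(u_k,\lambda^{-1}(u_k-u_{k-1}))$. For $r,s\ge0$ this gives
\[
a_k(s)\ge a_k(s+r)-\frac1\lambda\int_0^r(a_k-a_{k-1})(s+v)\,\dd v.
\]
Integrating against $\tau_\lambda(\dd r)$ and using \eqref{eqn:fubini}, we find $a_k(s)\ge\int a_{k-1}(s+r)\,\tau_\lambda(\dd r)$. Therefore
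\[
u_m(x)=a_m(0)\ge\int_0^\infty a_0(s)\,\tau_\lambda^{*m}(\dd s).
\]
For every $s$ we have $S_s(\bQ\,|\,\PR_x)\le S_t(\bQ\,|\,\PR_x)=\bE_\bQ[h(X(t))]-V(t)h(x)$, because the entropy is constant after time $t$. Hence $a_0(s)\ge V(t)h(x)-e^{2\vn{h}}\omega(s,x)$, which gives the lower bound.
\end{proof}

\begin{lemma}\label{lemma:omega}
For compact $K\subseteq E$ we have $\sup_{x\in K}\omega(s,x)\to0$ as $s\to t$.
\end{lemma}

\begin{proof}
We first verify the standard fact that $X(t-)=X(t)$ almost surely under each $\PR_x$, cf.\ \cite[Theorem 4.3.12]{EK86}. For $\chi,\phi\in C_b(E)$, the Markov property gives
\[
\bE_x\big[\chi(X(s))\,U_\varepsilon\phi(X(s))\big]=\bE_x\left[\chi(X(s))\int_0^\infty\phi(X(s+r))\,\tau_\varepsilon(\dd r)\right].
\]
Let $s\uparrow t$, using that $U_\varepsilon\phi$ is continuous and that the inner integral is continuous in $s$. Then let $\varepsilon\downarrow0$, using the right-continuity of paths. We obtain
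\[
\bE_x[\chi(X(t-))\phi(X(t-))]=\bE_x[\chi(X(t-))\phi(X(t))].
\]
So $(X(t-),X(t))$ has the law of $(X(t-),X(t-))$, which is carried by the diagonal.

Now let $s_n\to t$ and $x_n\to x$. By Skorokhod's representation theorem there are processes $X_n$ and $X$, with laws $\PR_{x_n}$ and $\PR_x$, such that $X_n\to X$ almost surely. By \eqref{eqn:skorokhod}, both $X_n(s_n)$ and $X_n(t)$ converge to $X(t)$ almost surely. Thus $\omega(s_n,x_n)\to0$, and the claim follows from the compactness of $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:semigroup}]
The measure $\tau_{t/m}^{*m}$ has mean $t$ and variance $t^2/m$, and $\omega\le2\vn{h}$. For compact $K$ and $\delta>0$, Lemma \ref{lemma:error} and Chebyshev's inequality give
\[
\sup_K\big|R(t/m)^mh-V(t)h\big|\le e^{2\vn{h}}\left(\sup_{|s-t|\le\delta}\,\sup_{x\in K}\omega(s,x)+\frac{2\vn{h}\,t^2}{m\delta^2}\right).
\]
Let $m\to\infty$ and then $\delta\downarrow0$. By Lemma \ref{lemma:omega} we obtain uniform convergence on compact sets. The functions $R(t/m)^mh$ are continuous and bounded by $\vn{h}$, by Lemmas \ref{lemma:existence} and \ref{lemma:verification}. Hence $V(t)h\in C_b(E)$ and the convergence is strict.
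\end{proof}

\end{document}
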